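\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\tauenc}{\mean{\tau_{\mathrm{enc}}}}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ab}{\mathcal{A}}

\begin{document}

\title{Exact encounter times and epidemic speed for territorial random walkers
with overlapping home ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve exactly, in the continuum limit and for every overlap, the mean
encounter time of two walkers that diffuse in intervals of length $\ell$ sharing
a segment of length $m$. We then show that an infection travelling along a chain
of such walkers is an exact renewal process whenever $m\le\ell/2$, and we
determine its speed. The speed is $(\ell-m)/\mean{\tau}$, where $\mean{\tau}$
consists of elementary terms and one integral of hypergeometric functions. With
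diffusion constant $D$, $\mu=m/\ell$ and $c=8\sqrt2\,\pi^2/\Gamma(1/4)^4$, its
expansion begins
$D\mean{\tau}/\ell^2=\frac16+\frac2\pi\ln(c/\mu)+0.1473\,\mu^4-0.0401\,\mu^8$.
These results replace the annulus approximation previously used for this model.
\end{abstract}

\maketitle

An animal that stays within a home range can pass a pathogen to a neighbor only
on the ground that they share. Giuggioli, P\'erez-Becker and Sanders \cite{GPS}
introduced a minimal model of this situation, a chain of random walkers confined
to overlapping intervals, and estimated the encounter time of a pair and the
speed of an epidemic. The pair problem has mixed boundary conditions on a polygon.
It appeared to be intractable, so the polygon was replaced by an annulus. To
obtain the speed, it was further assumed that successive infection times are
independent and that infections occur uniformly over the shared region.

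Several exact results for a single pair are now available. They cover walkers in
a common interval \cite{Tejedor,LeVot} and harmonically tethered walkers
\cite{KenkreSugaya}. For the lattice geometry of Ref.~\cite{GPS}, transmission
statistics are known as ratios of determinants \cite{Giuggioli,GS,Das}. The order
of these determinants is the number of shared sites, so they do not give the
continuum scaling function in explicit form. In the continuum, Grebenkov's formula
\cite{Grebenkov} expresses the mean first-passage time from a given point of a
planar domain as an area integral of a Green function built from the Riemann map.
To our knowledge, no explicit exact expression has been found for the encounter
time as a function of the overlap, and no exact result for the speed of the
epidemic.

In this Letter we obtain both, Eqs.~\eqref{eq:MFET} and \eqref{eq:tau}, with none
of the three approximations above. We first find where encounters occur, adapting
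Trefftz's treatment of torsion in polygonal bars \cite{Trefftz}. The central step
is to show that two effective resistances of the polygon obey differential
equations in the overlap, and that these can be integrated. A regeneration
argument then reduces the many-walker problem to the same two resistances.

\paragraph{Model:-}
Walker $i=0,1,2,\dots$ lives on the $\ell$ sites $i\Delta,\dots,i\Delta+\ell-1$,
where $\Delta=\ell-m$, so that adjacent home ranges share $m$ sites. The walkers
move independently. Each attempts jumps at rate $D$ in each direction, and
attempts to leave the home range are rejected. While an infected and a susceptible
walker share a site, transmission occurs at rate $k=4Dp/(1-p)$. It thus precedes
their next jump attempt with probability $p$, and is immediate if $p=1$. For
$D=\frac14$, mean times equal the mean numbers of steps in Ref.~\cite{GPS}. The
initial positions are independent and uniform.

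The continuum limit is $\ell\to\infty$ with $\mu=m/\ell\in(0,1)$ and $p>0$ fixed.
By the invariance principle, a rescaled pair converges to two reflected Brownian
motions. These first meet away from the walls, and then immediately cross
infinitely often. The lattice pair therefore makes a diverging number of
encounters within a time $o(\ell^2)$, and the time and place of transmission
converge in law to those of the first Brownian encounter. The means also converge:
from any state, transmission within a time $\ell^2/D$ has probability bounded
below, which gives uniform exponential tails. In the continuum we measure lengths
in units of $\ell$ and times in units of $\ell^2/D$.

Let $x$ and $y$ be the distances of the left and right walkers of a pair from
their outer walls. They meet on the segment $\CC$ of the unit square on which
$x+y=2-\mu$, parametrized by $\xi=(x-y)/2\in[-\mu/2,\mu/2]$. This segment divides
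the square into a triangle and the pentagon $\Omega=\{x+y<2-\mu\}$. For a function
$u$ on $\Omega$ that vanishes on $\CC$, we call $-(u_x+u_y)|_{\CC}$ its
\emph{flux}; it is the current into $\CC$ per unit $\xi$.

We need three functions that vanish on $\CC$. The mean encounter time $T(x,y)$
satisfies $\nabla^2T=-1$, with zero normal derivative on the other four sides. The
potentials $g_\pm$ are harmonic, with outward normal derivative
\begin{equation}
\partial_n g_\pm=\tfrac12\ \ (x=0),\qquad
\partial_n g_\pm=\pm\tfrac12\ \ (y=0),\qquad
\partial_n g_\pm=0\ \ (x=1\text{ or }y=1).
\label{eq:g}
\end{equation}
Each problem has a unique solution of finite energy. Under $x\leftrightarrow y$,
$T$ and $g_+$ are even and $g_-$ is odd. We denote their fluxes by $J$ and
$\rho_\pm$, and define the resistances
\begin{equation}
R_\pm(\mu)=\int_0^1 g_\pm(0,y)\,dy .
\end{equation}

\paragraph{Encounter locations:-}
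By symmetry it suffices to work in the half $x>y$ of $\Omega$. With $z=x+iy$, this
is the quadrilateral with vertices $O=0$, $P=1$, $Q=1+i(1-\mu)$ and
$M=(1+i)(1-\mu/2)$, and angles $\frac\pi4,\frac\pi2,\frac{3\pi}4,\frac\pi2$. The
Schwarz--Christoffel map from the upper half of the $s$ plane that sends
$\infty,-1,0,\lambda$ to $O,P,Q,M$ is
\begin{equation}
z=Q+(i-1)\,\eta(s),\qquad
\eta(s)=N\int_0^s\frac{w(s')\,ds'}{\sqrt{\lambda-s'}},\qquad
w(s)=s^{-1/4}(1+s)^{-1/2}.
\label{eq:SC}
\end{equation}
On the side $QM$, which is half of $\CC$, we have $\xi=\mu/2-\eta$.

To fix $N$ and $\lambda$, write $\lambda=a^4$ and set
\begin{equation}
F(a)=\hyp\!\left(\tfrac14,\tfrac12;\tfrac34;-a^4\right),\qquad
G(a)=a\,\hyp\!\left(\tfrac12,\tfrac34;\tfrac54;-a^4\right).
\end{equation}
Let $\varpi=\Gamma(\frac14)^2/(2\sqrt{2\pi})$ be the lemniscate constant, so that
$B(\frac14,\frac12)=2\varpi$ and $B(\frac34,\frac12)=2\pi/\varpi$. Euler's
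integral \cite{DLMF} gives $|OP|=2\sqrt2\,\varpi NF$ and
$\eta(\lambda)=2\pi NG/\varpi$. These must equal $1$ and $\mu/2$, so
\begin{equation}
N=\frac{1}{2\sqrt2\,\varpi F},\qquad
\mu=c\,\frac{G(a)}{F(a)},\qquad
c=\frac{\sqrt2\,\pi}{\varpi^2}\simeq0.6462 .
\label{eq:mu}
\end{equation}
Both $F$ and $G$ are annihilated by
$L=\lambda(1+\lambda)\partial_\lambda^2+\frac14(3+7\lambda)\partial_\lambda+\frac18$.
Their Wronskian then gives, for any function $\phi$,
\begin{equation}
\frac{d\mu}{da}=\frac{c}{(1+\lambda)F^2},\qquad
\frac{d^2}{d\mu^2}\frac{\phi}{F}=\frac{16}{c^2}\,a^2(1+\lambda)F^3\,L\phi .
\label{eq:wronski}
\end{equation}
Since $F\sim\sqrt2/a$ and $G\sim\varpi^2/(\pi a)$ for large $a$, the overlap $\mu$
increases from $0$ to $1$ as $a$ goes from $0$ to $\infty$.

From now on a dot denotes $\partial_\mu$ at fixed $q=(1+s)/(1+\lambda)$, a
coordinate in which the preimages of $O$, $P$ and $M$ do not move. We claim that
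the three fluxes on $QM$ are
\begin{align}
\rho_+&=\kappa\,s^{-1/4}\,\hyp\!\left(-\tfrac14,\tfrac12;\tfrac34;-s\right),
& \kappa&=\frac{\sqrt2\,\varpi}{\pi},
\label{eq:rhop}\\
\rho_-&=\eta-\mu\dot\eta ,
\label{eq:rhom}\\
J&=\beta\rho_++\frac1\pi\int_0^{\eta}\Lambda\,d\eta ,
& \Lambda&=\ln\frac{\sqrt\lambda+\sqrt{\lambda-s}}{\sqrt\lambda-\sqrt{\lambda-s}},
\label{eq:J}
\end{align}
where
\begin{equation}
\beta=1-\frac{\mu^2}{2}-\frac2\pi\int_0^{\mu/2}\xi\,\Lambda\,d\xi .
\label{eq:beta}
\end{equation}

To prove this, let $j$ be one of these three expressions, continued to the upper
half plane, and define a harmonic function $u$ by $u_x-iu_y=(i-1)j/2$. Then
\begin{equation}
u_{xy}=-\tfrac12\,\mathrm{Im}\,(dj/d\eta).
\label{eq:uxy}
\end{equation}
Wherever $j$ is real, $u_x=u_y=-j/2$. On $QM$ this says that $u$ is a constant,
which we take to be zero, and that its flux is $j$. On $MO$, a real $j$ means that
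$u$ extends evenly across the diagonal. If $j$ is $s^{-1/4}$ times a real function
for $-1<s<0$, then $u_x=0$ on $PQ$; this holds for both \eqref{eq:rhop} and
\eqref{eq:rhom}. In all three cases $\nabla u$ is bounded except at $Q$, where it
is $O(|z-Q|^{-1/3})$, so the energy is finite. It remains to check the other
boundary conditions.

Expression \eqref{eq:rhop} is real for all $s>0$, and
$d\rho_+/ds=-\kappa w/(4s)$. Thus $d\rho_+/d\eta$ is real for $s<-1$, and $u_y$ is
constant on $OP$ by \eqref{eq:uxy}. The constant is $-\frac12$, because
$\rho_+(\infty)=\kappa\,\Gamma(\frac34)^2/\sqrt\pi=1$. Hence $u=g_+$.

For \eqref{eq:rhom} we have $u_x-iu_y=(z-\mu\dot z-1-i)/2$. The sides $OP$ and
$MO$ lie on fixed lines through the origin, so $z-\mu\dot z$ is real on $OP$ and a
real multiple of $1+i$ on $MO$. Therefore $u_y=\frac12$ on $OP$ and $u=0$ on $MO$.
The odd extension of $u$ is $g_-$.

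For \eqref{eq:J} we show that $\tilde T=u-(x+y-2+\mu)^2/4$ equals $T$. It
satisfies $\nabla^2\tilde T=-1$, vanishes on $QM$, and has the same flux as $u$.
For $s>\lambda$ both $\Lambda$ and $d\eta$ are imaginary, so $j$ is real and
$\tilde T$ extends evenly. For $s<0$ we have $\mathrm{Im}\,\Lambda=-\pi$, so
\eqref{eq:uxy} gives $\tilde T_{xy}=0$. The normal derivative of $\tilde T$ is thus
constant on each of $PQ$ and $OP$. On $PQ$ it is zero, because the integral in
\eqref{eq:J} vanishes at $Q$. On $OP$ it is zero exactly when the total flux
$\int_{\CC}J\,d\xi$ equals the area $1-\mu^2/2$ of $\Omega$. Since
$\int_{\CC}\rho_+d\xi=1$, an integration by parts turns this condition into
\eqref{eq:beta}.

\paragraph{Encounter times:-}
We next compute the resistances, from which all the mean times will follow. For
$\mu'>\mu$, Green's identity in the smaller pentagon gives
$R_\pm(\mu)-R_\pm(\mu')=\int_{\CC'}g_\pm^{(\mu)}\rho_\pm^{(\mu')}d\xi$. After
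division by $\mu'-\mu$, the integrand tends to $\rho_\pm^2/2$. It is bounded by a
multiple of $d^{-2/3}$, where $d$ is the distance to the nearer end of $\CC'$.
Dominated convergence yields Hadamard's variational formula,
\begin{equation}
\dot R_\pm=-I_\pm,\qquad I_\pm:=\int_0^{\mu/2}\rho_\pm^2\,d\eta .
\label{eq:hadamard}
\end{equation}

Consider first $R_-$. In terms of $q$ we have $s=(1+\lambda)q-1$ and
$d\eta=Ns^{-1/4}dq/\sqrt{q(1-q)}$. With $L$ acting at fixed $q$,
\begin{equation}
\frac{L\,s^{-1/4}}{\sqrt{q(1-q)}}
=-\frac14\,\partial_q\!\left[s^{-5/4}\sqrt{q(1-q)}\right];
\end{equation}
on multiplication by $s^{9/4}\sqrt{q(1-q)}$, both sides become
$[2+(3\lambda-1)q-(1+\lambda)q^2]/16$. At $q=1$ we have $\eta=\mu/2$, so
$\ddot\eta=\rho_-=0$ there. Equation~\eqref{eq:wronski} therefore gives
\begin{equation}
\ddot\eta=-\frac{4}{c^2}Na^2(1+\lambda)F^4s^{-5/4}\sqrt{q(1-q)},
\qquad
\ddot\eta\,d\eta=\frac{a^2F^2}{c^2\varpi^2}\,d\big(s^{-1/2}\big).
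\label{eq:exact}
\end{equation}

Every integrand in the calculation that follows is $s^{-3/4}$ times a function
meromorphic at $s=0$. We interpret its integral as $1/(i-1)$ times the integral
along a loop that leaves $q=1$, circles $s=0$ counterclockwise, and returns. This
agrees with the ordinary integral over $QM$ whenever that converges. The loop can
be held fixed in the $q$ plane, so we may differentiate under the integral sign.
Integration by parts produces boundary terms only at $q=1$, where $\rho_-=0$.

Now $\dot\rho_-=-\mu\ddot\eta$, $d\dot\eta=(d\eta-d\rho_-)/\mu$ and
$\int\rho_-^2d\rho_-=0$. Hence
$\dot I_-=I_-/\mu-2\mu\int\rho_-\ddot\eta\,d\eta$, and by \eqref{eq:exact}
\begin{equation}
\frac{d}{d\mu}\frac{I_-}{\mu}
=\frac{2a^2F^2}{c^2\varpi^2}\int s^{-1/2}\,(d\eta-\mu\,d\dot\eta).
\label{eq:Imode}
\end{equation}
Euler's integral gives $\int s^{-1/2}d\eta=1/(\sqrt2\,a)$. To find the other term,
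set
\[
K:=\int\frac{(Ns^{-1/4})^3\,dq}{\sqrt{q(1-q)}}=N^2\!\int s^{-1/2}d\eta ,
\qquad\text{so that}\qquad
\dot K=3N^2\!\int s^{-1/2}d\dot\eta .
\]
The right side of \eqref{eq:Imode} is thus $(aF^2/\pi c)\,[1-\mu\dot K/(3K)]$.
Let $\theta=\arctan a^2$. By \eqref{eq:wronski}, $\dot\theta=2aF^2/c$, which is a
constant multiple of $1/K$. Consequently
\begin{equation}
\frac{d}{d\mu}\frac{I_-}{\mu}
=\frac{1}{2\pi}\left(\dot\theta+\frac{\mu}{3}\ddot\theta\right).
\end{equation}
Rescaling $s$ by $\lambda$ shows that $\rho_-=O(\mu\,(\lambda/s)^{1/4})$ as
$\mu\to0$, so $I_-=O(\mu^3)$. This fixes the constant of integration and gives
$I_-=\partial_\mu(\mu^2\theta)/6\pi$. By the maximum principle, $g_-$ differs from
$[(1-x)^2-(1-y)^2]/4$ by at most $\mu^2/4$, so $R_-\to\frac16$ as $\mu\to0$. We
arrive at
\begin{equation}
R_-=\frac16-\frac{\mu^2}{6\pi}\arctan a^2 .
\label{eq:Rm}
\end{equation}
As a check, this tends to $\frac1{12}$ as $\mu\to1$, in agreement with the
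solution $g_-=(x+y-1)(x-y)/2$ for the triangle.

We turn to $R_+$. Let $\Ab[f](\lambda)=\int_0^\lambda f(s)(\lambda-s)^{-1/2}ds$,
so that $I_+=N\Ab[w\rho_+^2]$. We use the identity
\begin{equation}
L\,\Ab[wf]=\partial_\lambda\,\Ab\big[s(1+s)\,wf'\big].
\label{eq:abel}
\end{equation}
For $wf=s^\gamma$ with $\gamma>-1$, both sides equal
\[
B(\gamma+1,\tfrac12)\left[(\gamma+\tfrac14)(\gamma+\tfrac12)\lambda^{\gamma-1/2}
+(\gamma+\tfrac34)(\gamma+1)\lambda^{\gamma+1/2}\right].
\]
It thus holds for $f=\rho_+^2$, term by term when $\lambda<1$ and then for all
$\lambda>0$ by analyticity. For this $f$ we have
$s(1+s)wf'=-\frac\kappa2s^{-1/2}\rho_+$, and termwise integration of
\eqref{eq:rhop} gives
\[
\partial_\lambda\Ab[s^{-1/2}\rho_+]
=-\frac\kappa4\sum_{n\ge0}\frac{(\frac12)_n(-1)^n}{n!}
B(n+\tfrac14,\tfrac12)\,\lambda^{n-5/4}
=-\frac{\kappa\varpi}{2}\,\lambda^{-5/4}F .
\]
Combining this with \eqref{eq:wronski}, \eqref{eq:hadamard} and \eqref{eq:abel},
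and writing $\chi=\mu/c=G(a)/F(a)$, we find
\begin{equation}
\frac{d^3R_+}{d\chi^3}=-\frac4\pi\,\frac{(1+a^4)F^4}{a^3}.
\label{eq:Rpode}
\end{equation}

Three constants of integration are needed. The termwise expansion shows that $I_+$
is $a^{-1}$ times a power series in $a^4$, and hence $\chi^{-1}$ times a power
series in $\chi^4$. Therefore $R_++\frac2\pi\ln\chi$ is a power series in
$\chi^4$, and only its constant term is unknown.

As usual for a small planar target \cite{WHK}, that term involves a logarithmic
capacity. Put $\zeta=(1-x)+i(1-y)$ and $U=\frac2\pi\ln|\sigma(\zeta)|$, where
\[
\sigma(\zeta)=\frac2\pi\,e^{\pi\zeta^2/8}\sin\frac{\pi\zeta}{2}
\prod_{n\ge1}
\frac{(1-e^{-2\pi n+i\pi\zeta})(1-e^{-2\pi n-i\pi\zeta})}{(1-e^{-2\pi n})^2}
\]
is the Weierstrass function of the lattice generated by $2$ and $2i$ \cite{DLMF}.
The function $U-|\zeta|^2/4$ is doubly periodic and even in each coordinate, so
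$U$ has the same normal derivatives \eqref{eq:g} as $g_+$. Green's identity gives
\[
R_+=\bar U-\int_{\CC}U\rho_+\,d\xi ,
\]
where $\bar U$ is the average of $U$ over the side $y=0$. On that side the
logarithm of the modulus of each factor in the numerator of the product averages
to zero, and $\ln|\sin(\pi\zeta/2)|$ averages to $\frac\pi2-\ln2$. The classical
value $\prod_n(1-e^{-2\pi n})^2=e^{\pi/6}\varpi/(\sqrt2\pi)$ then yields
$\bar U=\frac12-\frac2\pi\ln(\varpi/\sqrt2)$.

On $\CC$ we have $U=\frac2\pi\ln|\zeta|+O(\mu^4)$. Set $s=\lambda\sin^22\varphi$.
Up to relative errors $O(\mu^4)$, we get $\rho_+d\eta=2\,d\varphi/\pi$ and
$d\eta\propto(\sin2\varphi)^{1/2}d\varphi$. In this limit $\varphi$ is therefore
the angle on the unit circle $|Z|=1$ under the map
\begin{equation}
\frac{d\zeta}{dZ}=r\,(1-Z^{-4})^{1/2},\qquad r=\frac{\varpi\mu}{\pi},
\label{eq:ext}
\end{equation}
of $|Z|>1$ onto the exterior of the square with vertices $\pm\mu,\pm i\mu$. The
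mean of $\ln|\zeta|$ over that circle is $\ln r$. Hence
$R_+=\frac12-\frac2\pi\ln\chi+o(1)$.

The solution of \eqref{eq:Rpode} with this behavior is
\begin{equation}
R_+=\frac12-\frac2\pi\ln a
+\frac1\pi\left(1-\frac\chi a\right)\left(3-\frac\chi a\right)
-\frac2\pi\int_0^a\frac{[\chi F(b)-G(b)]^2-(\chi-b)^2}{b^3}\,db .
\label{eq:Rp}
\end{equation}
Indeed, up to a quadratic polynomial in $\chi$, the right side is
$-\frac2\pi\int_1^a[\chi F(b)-G(b)]^2b^{-3}db$. This integrand has a double zero
at $b=a$, so the third derivative is $-\frac4\pi F^2a^{-3}\,da/d\chi$, as
\eqref{eq:Rpode} requires. Moreover, the right side of \eqref{eq:Rp} is
$\frac12-\frac2\pi\ln\chi$ plus a series in $\chi^4$ with no constant term.

We can now average the encounter time. Let $V=[(1-x)^2+(1-y)^2]/4$. It satisfies
$\nabla^2V=1$, has the same normal derivatives \eqref{eq:g} as $g_+$, and equals
$\mu^2/8+\xi^2/2$ on $\CC$. With $\bar T=\int_0^1T(0,y)\,dy$, Green's identity for
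the pairs $(T,V)$, $(T,g_+)$ and $(g_+,V)$ gives
\[
\int_\Omega(T+V)=\bar T+\int_{\CC}VJ\,d\xi,\qquad
\bar T=\int_\Omega g_+=R_+-\frac13+\int_{\CC}V\rho_+\,d\xi .
\]
Here $\int_\Omega V=\frac16-\mu^4/24$. Initial positions in the triangle outside
$\Omega$ unfold to a square with absorbing sides. Their contribution is known
\cite{Tejedor,GPS} to be $C_0\mu^4$, with
$C_0=\frac1{12}-\frac{16}{\pi^5}\sum_{n\,\mathrm{odd}}n^{-5}\tanh\frac{n\pi}2$.
Inserting \eqref{eq:J}, integrating by parts and restoring units, we obtain the
mean first-encounter time for all $0<\mu<1$:
\begin{equation}
\boxed{\;
\frac{D\tauenc}{\ell^2}=R_+-\frac12+\frac{\mu^2}4+\Big(C_0-\frac1{48}\Big)\mu^4
+\int_0^{\mu/2}\Big[(1+\beta)\,\xi^2\rho_++\frac{\xi^3\Lambda}{3\pi}\Big]d\xi .\;}
\label{eq:MFET}
\end{equation}

For small overlap $\beta=1+O(\mu^2)$, and the terms of order $\mu^2$ add up to
$\frac12\int_{\CC}|\zeta|^2\rho_+d\xi$. Parseval's identity for the map
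\eqref{eq:ext} then gives
\begin{equation}
\frac{D\tauenc}{\ell^2}=\frac2\pi\ln\frac c\mu+e_2\,\mu^2+O(\mu^4),\qquad
e_2=\frac{\varpi^2}{2\pi^2}\sum_{n\ge0}\binom{1/2}{n}^{2}\frac1{(4n-1)^2}
\simeq0.358 .
\end{equation}
The annulus approximation, Eq.~(7) of Ref.~\cite{GPS}, has
$\sqrt2\,e^{-3/4}\simeq0.668$ in place of $c\simeq0.646$. Its absolute error is
therefore small, but does not vanish as $\mu\to0$.

\paragraph{Epidemic spread:-}
Now let only walker $0$ be infected initially, and let $m\le\ell/2$, so that only
adjacent home ranges overlap. This includes the whole territorial regime
considered in Ref.~\cite{GPS}. Two consecutive intervals between infections both
depend on where the intermediate infection took place, so we cannot assume that
they are independent. We look instead for regeneration times, an approach also
used for fronts among unconfined walkers \cite{BR}. The following argument holds
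on the lattice for every $p>0$, and in the continuum.

Measure the position of each walker from its left wall. Let $t_i$ be the first
time at which walker $i$ is infected and is at position $\Delta$, the entrance to
its right overlap region. For $i\ge1$, the walker is infected at a position
$X_i\le\Delta$, so it cannot infect walker $i+1$ before $t_i$. The time $t_i$ is a
stopping time for walkers $0,\dots,i$ and their transmission clocks, and these are
independent of walker $i+1$. Since the motion of walker $i+1$ is stationary, its
position at $t_i$ is uniform and independent of their history. Every cycle
$[t_i,t_{i+1}]$ thus starts afresh, with the infected walker at $\Delta$ and its
neighbor uniform. By the strong Markov property, the pairs
$(t_{i+1}-t_i,X_{i+1})$ with $i\ge1$ are independent copies of one pair
$(\tau,X)$, and $\tau$ has an exponential tail.

During $[t_n,t_{n+1})$ the rightmost infected walker is $n$ or $n+1$. The law of
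large numbers and the central limit theorem for renewal processes \cite{Grimmett}
therefore apply to its position $\omega(t)$. As $t\to\infty$,
\begin{equation}
\frac{\omega(t)}{t}\to v=\frac{\ell-m}{\mean{\tau}}\quad\text{almost surely},
\qquad
\frac{\omega(t)-vt}{\sqrt t}\Rightarrow
\mathcal N\!\left(0,\frac{\Delta^2\,\mathrm{Var}\,\tau}{\mean{\tau}^3}\right).
\label{eq:speed}
\end{equation}

To find $\mean{\tau}$, let $h(X)$ be the mean time for one walker to go from $0$
to $X$. It is $X(X+1)/2D$ on the lattice, and $X^2/2$ in continuum units. A cycle
consists of a transmission, followed by a passage from $X$ to $\Delta$ of mean
duration $h(\Delta)-\mean{h(X)}$. If the infected walker starts at $0$ instead of
$\Delta$, the mean transmission time increases by $h(\Delta)$ and the law of $X$ is
unchanged, because the neighbor remains uniform. Hence
\begin{equation}
\mean{\tau}=\mean{t_*-h(X)},
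\label{eq:cycle}
\end{equation}
where $t_*$ is the transmission time of a pair started with $x=0$ and $y$ uniform.

In the continuum, $X=1-y=\mu/2+\xi$ at the encounter. Let $\Phi(x,y)$ be the mean
of $t_*-X^2/2$ for a pair started at $(x,y)\in\Omega$. Then $\Phi+(1-y)^2/2$ is
harmonic and vanishes on $\CC$. Its outward derivative is $1$ on $y=0$ and zero on
the other sides, so it equals $g_+-g_-$. Averaging over the side $x=0$ gives
$\mean{\tau}=R_+-R_--\frac16$. With \eqref{eq:Rm} and \eqref{eq:Rp}, the exact
time per home range is
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{D\mean{\tau}}{\ell^2}={}&\frac16-\frac2\pi\ln a
+\frac{\mu^2}{6\pi}\arctan a^2
+\frac1\pi\Big(1-\frac\chi a\Big)\Big(3-\frac\chi a\Big)\\
&-\frac2\pi\int_0^a\frac{[\chi F(b)-G(b)]^2-(\chi-b)^2}{b^3}\,db ,
\end{aligned}\;}
\label{eq:tau}
\end{equation}
where $a$ is determined by $\chi=\mu/c=G(a)/F(a)$. Equations~\eqref{eq:speed} and
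\eqref{eq:tau} give the continuum epidemic speed for all $0<\mu\le\frac12$ and
every fixed $p>0$. The infection sites are also determined. The occupation density
of a pair started uniformly on $x=0$ is $g_++g_-$, so the density of
$\xi=X-\mu/2$ is $\rho_++\rho_-$, with $\rho_+$ extended evenly and $\rho_-$
oddly. This density is not uniform: its even part diverges as $d^{-1/3}$ at a
distance $d$ from either end of the overlap.

An expansion is convenient for applications. Inverting \eqref{eq:mu} gives
$a=\chi+\frac2{15}\chi^5+\frac8{315}\chi^9+\cdots$, and so
\begin{equation}
\frac{D\mean{\tau}}{\ell^2}=\frac16+\frac2\pi\ln\frac c\mu
+\frac{1+15c^2}{90\pi}\Big(\frac\mu c\Big)^4
+\frac{107-1470c^2}{132300\,\pi}\Big(\frac\mu c\Big)^8+O(\mu^{12}).
\label{eq:series}
\end{equation}
The two power corrections are $0.1473\,\mu^4$ and $-0.0401\,\mu^8$. Even at
$\mu=\frac12$ they amount to only about $3\%$ and $0.05\%$ of the sum of the
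displayed terms.

The renewal argument also gives the speed on a finite lattice, where $p$ matters.
Let $\mathcal G(x,y;x',y')$ be the mean time that a pair started at $(x,y)$ spends
at $(x',y')$ before transmission. It follows from the reflecting propagator by the
$m\times m$ defect calculation of Refs.~\cite{Giuggioli,GS}. The generator of the
walk maps $h(\ell-1-y)$ to $1-\ell\,\delta_{y,0}$, and the uniform average of $h$
is $(\ell^2-1)/6D$. Dynkin's formula thus turns \eqref{eq:cycle} into
\begin{equation}
\mean{\tau}=\sum_{y,x'=0}^{\ell-1}\mathcal G(0,y;x',0)-\frac{\ell^2-1}{6D}.
\end{equation}
The matrix $\mathcal G$ is symmetric, and
$\partial_k\mathcal G=-\mathcal G\,\mathbf 1_{\CC}\,\mathcal G$, where
$\mathbf 1_{\CC}$ projects onto the $m$ encounter states. The probability $\nu_n$
that $X=n$ is $k/\ell$ times $\sum_y\mathcal G(0,y;\cdot)$, evaluated at the
corresponding encounter state. Using the symmetry $x\leftrightarrow y$, we obtain
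\begin{equation}
\frac{\partial\mean{\tau}}{\partial(1/p)}
=\frac{\ell^2}{4D}\sum_{n=0}^{m-1}\nu_n\,\nu_{m-1-n}.
\end{equation}
Replacing $\nu_n$ by $1/m$ recovers the additive return-time term in Eq.~(8) of
Ref.~\cite{GPS}. The limitations of such additive rules for a single pair are
discussed in Ref.~\cite{Das}.

Two questions remain open. We have not found a closed form for the variance in
\eqref{eq:speed}. For $m>\ell/2$ the pair result \eqref{eq:MFET} still holds, but
a walker can then meet its second neighbors and the regeneration argument fails,
so the epidemic speed in that regime requires a different approach.

\end{document}
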